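\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VC}{\mathcal{G}^{\mathrm{VC}}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tF}{\mathtt{F}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

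\title{A shortcut through the galaxy of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Santos Rego and Schwer for the galaxy of Coxeter groups. An Euler characteristic computes the rank of a Coxeter system from intersections of maximal finite subgroups. When two systems assign different ranks to such an intersection, an argument inside finite groups produces a blow-up. These two steps replace the matching theorems for infinite Coxeter groups on which the original proof rests.

An equivariant version of the same count gives a short proof that finite quotients distinguish the Coxeter groups of rank at most three from one another.
\end{abstract}

\maketitle

\section{Introduction}

One group can be presented by several Coxeter diagrams, and these need not even have the same number of vertices. Santos Rego and Schwer \cite{SRS} charted this phenomenon in a single space, the \emph{Coxeter galaxy}. Their route to its basic properties passes through a large part of the literature on the isomorphism problem. Here we take a shortcut, using only standard facts about parabolic subgroups, finite Coxeter groups and the Davis complex.

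The \emph{complete Coxeter graph} of a Coxeter system $(W,S)$ is the complete graph on $S$ in which $\{s,t\}$ is labeled by the order $m_{s,t}$ of $st$. The \emph{rank} $|S|$ is always finite. The galaxy $\G$ has a vertex for each isomorphism class of such labeled graphs, and finitely many vertices span a simplex when their groups are isomorphic.

\subsection{The shape of the galaxy}
The vertices of rank $k$ span the \emph{layer} $\G_k$, and those of rank at most $k$ span $\G_{\le k}$. The \emph{vertical core} $\VC$ consists of the simplices whose vertices differ in rank by at most one. A \emph{spine} is a choice of spanning tree in the $1$-skeleton of each component of $\VC$. Our main goal is the following result, \cite[Theorem~1.1]{SRS}.

\begin{thm}[Structure theorem]\label{thm:structure}
\leavevmode
\begin{enumerate}
\item Each connected component of $\G$ is a finite simplex, so $\G$ is locally finite. Both $\G$ and $\VC$ have infinite dimension. (See Propositions~\ref{prop:finite} and~\ref{prop:infinite}.)
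\item The components of $\G$ and of $\VC$ have the same vertex sets. The isomorphism problem for Coxeter groups thus reduces to computing the components of $\VC$, or a spine. (See Proposition~\ref{prop:core}.)
\item The complex $\G_{\le3}$ has dimension one and lies in $\VC$. The isomorphism problem for its groups is decidable. (See Proposition~\ref{prop:rank3}.)
\end{enumerate}
\end{thm}

\subsection{The lowest layers and finite quotients}
In \cite{SRS}, item~(iii) is deduced from a theorem on profinite completions, \cite[Theorem~1.2]{SRS}. We do not need that theorem for this purpose, but our method proves it as well.

\begin{thm}[Finite quotients in rank at most three]\label{thm:profinite}
Let $(W,S)$ and $(W',S')$ be Coxeter systems of rank at most three. Then $\widehat W\cong\widehat{W'}$ if and only if $W\cong W'$. If both ranks equal three, this happens exactly when the two complete Coxeter graphs have the same multiset of labels.
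\end{thm}

\subsection{Comments on the proofs}
The hard part of Theorem~\ref{thm:structure} is item~(ii), which says that a component never skips a layer. There is a simple move, the blow-up, that raises the rank by one. One has to show that two systems for the same group have equal rank if neither can be blown up. In \cite{SRS} this is imported from the Maximum Rank Theorem, which comes at the end of the series of matching theorems of Mihalik, Ratcliffe and Tschantz \cite{MRT}.

We prove it directly in two steps. Lemma~\ref{lem:rank} writes the rank of any system as a fixed linear combination of the ranks that it assigns to certain finite subgroups. Proposition~\ref{prop:halved} shows that two systems can disagree on one of these subgroups only if one of them admits a blow-up. For Theorem~\ref{thm:profinite} we use the same coefficients to build a virtual character of a finite quotient, and we read the labels off this character.

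\subsection{Outline}
Section~\ref{sec:prelim} states the facts about Coxeter groups that we quote. In Section~\ref{sec:expedition} we first climb to the top layer of a component, then describe the components, and finally visit the first three layers. Section~\ref{sec:history} discusses earlier work and the origin of the ideas used.

\section{Preliminaries}\label{sec:prelim}

Let $(W,S)$ be a Coxeter system. For $T\subseteq S$ put $W_T=\gen T$. Conjugates of these subgroups are called \emph{$S$-parabolic}. If $W_T$ is finite, then $T$ is \emph{spherical} and $w_T$ denotes the longest element of $W_T$.

Let $V_S$ be the geometric representation of $(W,S)$, which is faithful and of dimension $|S|$. For a finite subgroup $F\le W$, let $\rk_S(F)$ be the codimension of its fixed space in $V_S$. Thus $\rk_S(W_T)=|T|$ for spherical $T$. A finite $S$-parabolic subgroup acts on $V_S$ as a reflection group, and we call its irreducible factors its \emph{$S$-factors}.

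\begin{thm}[Parabolic subgroups]\label{thm:parabolic}
\leavevmode
\begin{enumerate}
\item Each finite subgroup of $W$ lies in a finite $S$-parabolic subgroup. The map $T\mapsto W_T$ induces a bijection from the maximal spherical subsets of $S$ to the conjugacy classes of maximal finite subgroups of $W$.
\item For $T,U\subseteq S$ and $w\in W$, we have $W_T\cap W_U=W_{T\cap U}$, and $W_T\cap wW_Uw^{-1}$ is a parabolic subgroup of $(W_T,T)$.
\end{enumerate}
\end{thm}

For (i) see \cite[Theorem~12.3.4]{Davis} and \cite[Theorem~1.9]{BMMN}. For (ii) see \cite[Theorem~4.1.6]{Davis} and \cite[Lemma~2.25]{AB}. By (ii), if $E\le F$ are finite $S$-parabolic subgroups, $P$ is an $S$-factor of $F$, and $Q$ is the product of the other $S$-factors, then
\begin{equation}\label{eq:split}
E=(E\cap P)\times(E\cap Q).
\end{equation}

\begin{dfn}[Closed subgroups]
A subgroup of $W$ is \emph{closed} if it is the intersection of a finite nonempty family of maximal finite subgroups.
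\end{dfn}

This notion does not depend on $S$. By Theorem~\ref{thm:parabolic}, a closed subgroup is parabolic for \emph{every} Coxeter generating set of $W$.

The Davis complex $\Sigma$ is the order complex of the poset of cosets $wW_T$ with $T$ spherical. The intervals $[wW_T,wW_U]$ of this poset are Boolean lattices, and they divide $\Sigma$ into cubes.

\begin{thm}[{The Davis complex \cite[Chapter~7 and Theorem~8.2.13]{Davis}}]\label{thm:davis}
The complex $\Sigma$ is contractible. It has one $W$-orbit of cubes for each pair $T\subseteq U$ of spherical subsets. The cube $[W_T,W_U]$ has dimension $|U\setminus T|$, and its stabilizer is $W_T$, which fixes it pointwise.
\end{thm}

Counting these orbits with signs, we define for spherical $T$
\[
c_S(T)=\sum_{U\supseteq T\text{ spherical}}(-1)^{|U\setminus T|}.
\]
Sums involving $c_S(T)$ run over all spherical $T\subseteq S$, including $\varnothing$.

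We freely use the classification of finite Coxeter systems, with the conventions $\tD_3=\tA_3$, $\tI_2(3)=\tA_2$ and $\tI_2(4)=\tB_2$. The group of type $\tB_n$ consists of the signed permutations of $n$ coordinates. Its generators are the adjacent transpositions and the sign change of the first coordinate, which we call the \emph{end generator}.

Finite irreducible systems of different types have nonisomorphic groups. Indeed, in rank at least three the groups are not dihedral, and the only two of equal order, $\tA_4$ and $\tH_3$, have different centers.

\begin{thm}[{Direct factors \cite[Theorems~2.17 and~3.3]{Nuida}}]\label{thm:factors}
A finite irreducible Coxeter group is directly indecomposable, with the following exceptions. For odd $n\ge3$ there are group isomorphisms
\[
\tB_n\cong\tD_n\times\tA_1\qquad\text{and}\qquad\tI_2(2n)\cong\tI_2(n)\times\tA_1,
\]
and each of $\tE_7$ and $\tH_3$ is the product of a nonabelian simple group with $\tA_1$.
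\end{thm}

The next lemma, on finite groups only, is known; see \cite[Section~3]{MRT}. We include its short proof.

\begin{lem}[Partners]\label{lem:partners}
Let $F$ be a finite group with two Coxeter generating sets. There is a bijection $P\mapsto P'$ between the nonabelian irreducible factors of the two systems such that $PZ(F)=P'Z(F)$, and hence $[P,P]=[P',P']$. Either $P$ and its \emph{partner} $P'$ have the same type, or their types form a pair $\{\tB_n,\tD_n\}$ or $\{\tI_2(2n),\tI_2(n)\}$ with $n\ge3$ odd.
\end{lem}

\begin{proof}
Use Theorem~\ref{thm:factors} to refine both factorizations into indecomposable groups. A nonabelian factor $P$ contributes exactly one nonabelian piece $P_0$, and $PZ(F)=P_0Z(F)$. By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Robinson}, two decompositions of a finite group into indecomposable factors differ by an automorphism that is trivial modulo the center. This gives the bijection, with $P_0\cong P'_0$.

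If $P_0$ is simple, then $P$ and $P'$ both have type $\tE_7$ or both have type $\tH_3$. Otherwise $P_0$ and $P_0'$ are irreducible Coxeter groups, necessarily of the same type, and the claim follows.
\end{proof}

\section{A short expedition through the galaxy}\label{sec:expedition}

\subsection{Climbing to the top layer}
We begin with the move that raises the rank; compare \cite{HM,MRT}.

\begin{dfn}[Pseudo-transpositions]\label{def:pseudo}
A generator $t\in S$ is a \emph{pseudo-transposition} if it lies in a subset $J\subseteq S$ with the following properties.
\begin{enumerate}
\item For some odd $n\ge3$, either $J$ has type $\tI_2(2n)$, or $J$ has type $\tB_n$ with end generator $t$.
\item Every $s\in S\setminus J$ with $m_{s,t}<\infty$ commutes with all of $J$.
\end{enumerate}
We call $S$ \emph{saturated} if it contains no pseudo-transposition.
\end{dfn}

\begin{lem}[Blowing up]\label{lem:blowup}
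If $S$ is not saturated, then $W$ has a Coxeter generating set with $|S|+1$ elements.
\end{lem}

\begin{proof}
Take $t$ and $J$ as above, and let $v$ be the element of $J$ not commuting with $t$. The set $(J\setminus\{t\})\cup\{tvt\}$ is the usual Coxeter generating set of a subgroup of index two in $W_J$, of type $\tI_2(n)$ or $\tD_n$. As $n$ is odd, this subgroup misses the central involution $w_J$. So replacing $t$ by $tvt$ and $w_J$ gives a Coxeter generating set of $W_J$.

Put $L=\{s\in S: m_{s,t}<\infty\}$. Then $W_L=W_J\times W_{L\setminus J}$, so the same replacement gives a Coxeter generating set of $W_L$ that contains $L\setminus\{t\}$. The presentation of $W$ shows that
\[
W=W_L*_{W_{L\setminus\{t\}}}W_{S\setminus\{t\}}.
\]
Inserting the new presentation of $W_L$ yields a Coxeter presentation of $W$ on $(S\setminus\{t\})\cup\{tvt,w_J\}$.
\end{proof}

Our first step shows that closed subgroups determine the rank.

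\begin{lem}[Rank formula]\label{lem:rank}
Any two Coxeter generating sets $S$ and $S'$ of $W$ satisfy
\[
|S'|=\sum_T c_S(T)\,\rk_{S'}(W_T).
\]
Moreover, $W_T$ is closed whenever $c_S(T)\ne0$.
\end{lem}

\begin{proof}
The real cellular chain complex of $\Sigma$ resolves $\R$ by sums of modules $\R[W/W_T]$. These are projective over $\R W$ because $W_T$ is finite. Hence every finite dimensional real representation $V$ of $W$ satisfies
\begin{equation}\label{eq:euler}
\sum_i(-1)^i\dim H^i(W;V)=\sum_T c_S(T)\dim V^{W_T}.
\end{equation}
The left side does not involve $S$.

For a fixed set $U$, the sum $\sum_{T\subseteq U}(-1)^{|U\setminus T|}$ is $1$ if $U=\varnothing$ and $0$ otherwise. Similarly, $\sum_{T\subseteq U}(-1)^{|U\setminus T|}|T|$ is $1$ if $|U|=1$ and $0$ otherwise. Summing over spherical $U$ gives
\[
\sum_T c_S(T)=1\qquad\text{and}\qquad\sum_T c_S(T)\,|T|=|S|,
\]
and likewise for $S'$. Now evaluate \eqref{eq:euler} for $V=V_{S'}$, once using $S$ and once using $S'$:
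\[
|S'|-\sum_T c_S(T)\rk_{S'}(W_T)=|S'|-\sum_{T'}c_{S'}(T')\,|T'|=0.
\]

Finally, suppose that some $s\notin T$ lies in every maximal spherical set containing $T$. Adding or removing $s$ then pairs off the terms of $c_S(T)$ with opposite signs. So if $c_S(T)\neq0$, then $T$ is an intersection of maximal spherical sets, and $W_T$ is closed by Theorem~\ref{thm:parabolic}.
\end{proof}

\begin{exm}
Let $S=\{a,b,c\}$ with $m_{a,b}=6$, $m_{b,c}=10$ and $m_{a,c}=\infty$. The formula reads
$|S'|=\rk_{S'}\gen{a,b}+\rk_{S'}\gen{b,c}-\rk_{S'}\gen b$.
This is $2+2-1$ for $S'=S$, and $3+2-1$ after blowing up at $a$.
\end{exm}

The second step explains how ranks can differ on a closed subgroup $F$. Since $F$ is parabolic for both $S$ and $S'$, Lemma~\ref{lem:partners} pairs its nonabelian $S$-factors with its nonabelian $S'$-factors. Call a nonabelian $S$-factor $P$ of $F$ \emph{halved} if $|P|=2|P'|$. Then $P$ has type $\tB_n$ or $\tI_2(2n)$, and $P'$ has type $\tD_n$ or $\tI_2(n)$ respectively, with $n\ge 3$ odd.

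\begin{prop}[Finding a pseudo-transposition]\label{prop:halved}
Let $S$ and $S'$ be Coxeter generating sets of $W$. If some closed subgroup has a halved $S$-factor, then $S$ is not saturated.
\end{prop}

\begin{proof}
Choose a closed subgroup $F$ and a halved $S$-factor $P$ of $F$ with $|P|$ as large as possible. After conjugating, $F=W_T$ and $P=W_J$, where $J$ is an irreducible component of $T$. Write
\[
F=P\times Q=P'\times Q',
\]
where $Q=W_{T\setminus J}$ and $Q'$ is the product of the $S'$-factors other than $P'$. The center of $P$ is generated by $z=w_J$.

\smallskip
\emph{Step 1: the choice of $t$.}
The subgroup $P'Q$ is normal in $F$, and it is proper because $|P'|<|P|$. The product $P'Q\gen z$ contains both $Q$ and $P'Z(F)\supseteq P$, so it equals $F$. Hence $z\notin P'Q$.

In type $\tB_n$, let $t$ be the end generator of $J$. Since $z$ is a product of conjugates of $t$ in $P$, we have $t\notin P'Q$. In the dihedral case, let $t$ be any element of $J$ outside $P'Q$; there is one because $P'Q\ne F$.

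Let $U$ be any maximal spherical subset of $S$ containing $t$. We show that $J$ is an irreducible component of $U$. This proves that $t$ is a pseudo-transposition, as every $s$ with $m_{s,t}<\infty$ lies in such a set $U$.

\smallskip
\emph{Step 2: $J\subseteq U$.}
The group $E=F\cap W_U=W_{J\cap U}\times(E\cap Q)$ is closed and contains $t$. Applying \eqref{eq:split} to $S'$ gives $E=(E\cap P')\times(E\cap Q')$. The group $Q'$ centralizes $P'Z(F)\supseteq P$, so $Q'\le\gen z\times Q$.

Suppose $J\not\subseteq U$. Then the longest element $z$ is not in $W_{J\cap U}$, and therefore $E\cap Q'\le Q$. This gives $t\in E\le P'Q$, contrary to Step~1.

\smallskip
\emph{Step 3: $J$ is a component of $U$.}
Otherwise $P$ is properly contained in an $S$-factor $R$ of the closed subgroup $W_U$. By the classification, $P$ has type $\tB_n$, and $R$ has type $\tF_4$ or $\tB_m$ with $m>n$. By the choice of $P$, the factor $R$ is not halved. So its partner $R'$ in $W_U$ has the same type as $R$. Put
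\[
K=[P,P]=[P',P'],\qquad\text{so that}\qquad K\le[R,R]=[R',R'].
\]
The reflection representation of $P'$ is faithful and irreducible, so the nontrivial normal subgroup $K$ fixes no nonzero vector in it. Thus $K$ lies in no proper parabolic subgroup of $P'$. As $K\le P'\cap R'$, Theorem~\ref{thm:parabolic}(ii) shows that $P'$ is a parabolic subgroup of $R'$. The diagram of $R'$ therefore contains $\tD_n$. This forces $n=3$ and excludes $\tF_4$.

We now view $K$ in two groups of signed permutations. In $R$, it is the commutator subgroup of the standard $\tB_3$, so its involutions are diagonal matrices. Since $R$ is a direct factor of $W_U$, all $W_U$-conjugates of these involutions commute with each other.

In $R'$, it is the commutator subgroup of a parabolic subgroup of type $\tA_3$, so it is conjugate to the alternating group on the first four coordinates. But $(1\,2)(3\,4)$ does not commute with the conjugate of $(1\,3)(2\,4)$ by the sign change of the first coordinate. This is a contradiction.
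\end{proof}

\begin{thm}[Saturated systems share a layer]\label{thm:saturated}
Any two saturated Coxeter generating sets $S$ and $S'$ of $W$ have the same cardinality.
\end{thm}

\begin{proof}
Let $F$ be closed. By Proposition~\ref{prop:halved}, applied to $(S,S')$ and to $(S',S)$, all partners in $F$ have equal types. The order of $F$ then shows that both systems have equally many factors of type $\tA_1$. Hence $\rk_{S'}(F)=\rk_S(F)$, and Lemma~\ref{lem:rank} gives
\[
|S'|=\sum_Tc_S(T)\rk_{S'}(W_T)=\sum_Tc_S(T)\rk_S(W_T)=|S|.\qedhere
\]
\end{proof}

\subsection{Connected components and the vertical core}
We can now prove items~(i) and~(ii) of Theorem~\ref{thm:structure}.

\begin{prop}[Components are finite]\label{prop:finite}
Suppose $W$ has $k$ conjugacy classes of maximal finite subgroups, the largest of order $b$. Then every Coxeter system for $W$ has rank at most $k\log_2b$, and its finite labels are at most $b/2$. In particular, each component of $\G$ is a finite simplex.
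\end{prop}

\begin{proof}
By Theorem~\ref{thm:parabolic}, any Coxeter generating set is the union of $k$ spherical subsets $T$, and $2^{|T|}\le|W_T|\le b$. A finite label $m$ gives a subgroup of order $2m$. Only finitely many labeled graphs obey these bounds, and those presenting $W$ span a simplex by definition.
\end{proof}

\begin{prop}[Large simplices]\label{prop:infinite}
The complexes $\VC$ and $\G$ have infinite dimension.
\end{prop}

\begin{proof}
Take the free product of the groups of types $\tI_2(4i+2)$ for $1\le i\le k$. Every generator is a pseudo-transposition. A blow-up in the $i$th factor removes the label $4i+2$ and keeps the labels $4j+2$ with $j\ne i$. So we obtain $k$ distinct vertices in $\G_{2k+1}$, and they span a simplex of $\VC$.
\end{proof}

\begin{prop}[The core suffices]\label{prop:core}
Two vertices lie in the same component of $\G$ if and only if they lie in the same component of $\VC$. Consequently, an algorithm that computes the component of a given vertex in $\VC$, or a spanning tree of it, solves the isomorphism problem.
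\end{prop}

\begin{proof}
Take two vertices with isomorphic groups and blow each of them up for as long as possible. This follows edges of $\VC$, and it stops by Proposition~\ref{prop:finite}. The two endpoints are saturated, so they lie in one layer by Theorem~\ref{thm:saturated}. They are therefore equal or adjacent in $\VC$. The converse holds because $\VC\subseteq\G$.

To compare two groups, compute the finite component, or spanning tree, containing the first graph. Then check whether the second graph is isomorphic to one of its vertices.
\end{proof}

\subsection{The first three layers and their finite quotients}
Maximal finite subgroups also settle item~(iii) of Theorem~\ref{thm:structure}. Note that a complete Coxeter graph on three vertices is determined by its multiset of labels.

\begin{prop}[A map of $\G_{\le3}$]\label{prop:rank3}
The edges of $\G_{\le3}$ are exactly those joining $\tI_2(2n)$ to $\tI_2(n)\times\tA_1$ for odd $n\ge3$. Hence $\G_{\le3}$ has dimension one and lies in $\VC$, and isomorphism of its groups is decided by inspecting the graphs.
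\end{prop}

\begin{proof}
These edges exist by Lemma~\ref{lem:blowup}. We show that there are no others.

Let $W$ be infinite and $|S|\le3$. The maximal spherical subsets are the pairs with finite label and the singletons in no such pair. By Theorem~\ref{thm:parabolic}, the orders of the maximal finite subgroups, listed up to conjugacy, determine the multiset of finite labels. If this multiset is nonempty, then $|S|=3$ and the other labels are $\infty$. If it is empty, then $|S|$ is the number of conjugacy classes. So $W$ determines the graph.

Let $W$ be finite. By Lemma~\ref{lem:partners} and a comparison of orders, two systems for $W$ become isomorphic once all factors $\tB_n$ and $\tI_2(2n)$ with $n\ge3$ odd are split as in Theorem~\ref{thm:factors}. In rank at most three, the only systems that change are
\[
\tI_2(2n)\leadsto\tI_2(n)\times\tA_1,\qquad
\tI_2(2n)\times\tA_1\leadsto\tI_2(n)\times\tA_1\times\tA_1,\qquad
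\tB_3\leadsto\tA_3\times\tA_1.
\]
The results are pairwise distinct, and only those of the first kind have rank at most three.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}, and we turn to Theorem~\ref{thm:profinite}. Coxeter groups are finitely generated and linear, hence residually finite. In particular, a finite Coxeter group is determined among them by its completion.

So let $(W,S)$ and $(W',S')$ be infinite systems of rank at most three, and identify $\widehat W=\widehat{W'}$. Primed symbols refer to $W'$. Let $\eps\colon\widehat W\to\{\pm1\}$ be the continuous character sending $S$ to $-1$. For an open normal subgroup $M$ of $\widehat W$ put
\[
N=W\cap M,\qquad N'=W'\cap M,\qquad G=\widehat W/M=W/N=W'/N'.
\]
Then $\widehat N=M=\widehat{N'}$. We always take $M$ so small that $\eps$ and $\eps'$ factor through $G$, and that $N$ and $N'$ are torsion-free. This is possible by residual finiteness, since $W$ and $W'$ have finitely many conjugacy classes of torsion elements. Finite subgroups of $W$ and $W'$ then embed in $G$.

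For $H\le G$, let $\pi_H$ be the permutation character of $G$ on $G/H$. Let $\lambda$ be the alternating sum of the characters of $G$ on the groups $H_i(N;\Q)$. The finite complex $N\backslash\Sigma$ is a $K(N,1)$, so Theorem~\ref{thm:davis} and the Hopf trace formula give
\begin{equation}\label{eq:hopf}
\lambda=\sum_Tc_S(T)\,\pi_{W_T}.
\end{equation}

\begin{lem}[The completion sees $\lambda$]\label{lem:lambda}
We have $\lambda=\lambda'$.
\end{lem}

\begin{proof}
If some label of $S$ is $\infty$, put $\delta=0$. Then $W$ is a free or amalgamated product of finite groups, so $N$ is free. Otherwise put $\delta=1$. Then $W$ is the reflection group of a compact Euclidean or hyperbolic triangle, and $N$ is the fundamental group of a closed orientable surface. In both cases $H_1(N;\Z)$ is free abelian, $H_2(N;\Q)$ has character $\delta\eps$, and the higher homology vanishes.

The $G$-modules $H_1(N;\Z)\otimes\widehat\Z$ and $H_1(N';\Z)\otimes\widehat\Z$ are both the abelianization of the profinite group $M$. So the characters in degree one agree, and
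\[
\lambda-\lambda'=\delta\eps-\delta'\eps'.
\]
As a function on $\widehat W$, the right side does not depend on $M$. Let $w\in W$ have infinite order. For small $M$, its order in $G$ exceeds the order of every finite subgroup of $W$ and $W'$, and then $\lambda(w)=\lambda'(w)=0$ by \eqref{eq:hopf}. Hence
\begin{equation}\label{eq:signs}
\delta\eps(w)=\delta'\eps'(w)\qquad\text{for all $w\in W$ of infinite order.}
\end{equation}

If $\delta=\delta'=0$ we are done, so by symmetry assume $\delta=1$. The mirror of any $s\in S$ contains infinitely many edges of the tiling by triangles, and $N$ has finitely many orbits of edges. So some nontrivial $x\in N$ maps one edge of the mirror to another. It preserves the mirror and thus commutes with $s$. Both $x$ and $sx$ have infinite order, so \eqref{eq:signs} gives $\delta'=1$ and $\eps(s)=\eps'(s)$. As $S$ generates $G$, we get $\eps=\eps'$ and $\lambda=\lambda'$.
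\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
By Proposition~\ref{prop:rank3}, it remains to show that $W\cong W'$ in the situation above. Let $r=|S|$, let $e$ be the number of edges with finite label, and let $d_s$ be the number of these edges at $s$. Spherical subsets have at most two elements, and
\[
c_S(\varnothing)=1-r+e,\qquad c_S(\{s\})=1-d_s,\qquad c_S(\{s,t\})=1\quad\text{if }m_{s,t}<\infty.
\]
A dihedral group $\gen{s,t}$ of order $2m$ satisfies
\[
2\pi_{\gen{s,t}}=\pi_{\gen s}+\pi_{\gen t}+\pi_{\gen{st}}-\pi_1.
\]
By transitivity of induction it suffices to check this in $\gen{s,t}$ itself. There the right side is $m+m+2-2m$ at the identity. At any other rotation only $\pi_{\gen{st}}$ contributes, and at a reflection only $\pi_{\gen s}+\pi_{\gen t}$ does, each time with value $2$. Substituting into \eqref{eq:hopf}, we obtain
\begin{equation}\label{eq:cyclic}
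2\lambda=(2-2r+e)\,\pi_1+\sum_{s\in S}(2-d_s)\,\pi_{\gen s}+\sum_{\{s,t\}}\pi_{\gen{st}},
\end{equation}
where the last sum runs over the edges with finite label.

The characters $\pi_C$ of pairwise nonconjugate cyclic subgroups $C\le G$ are linearly independent. Indeed, if we evaluate a relation at a generator of a largest $C$ occurring in it, only the term $\pi_C$ survives. So by Lemma~\ref{lem:lambda} we may compare coefficients in \eqref{eq:cyclic} and its analogue for $W'$. The subgroups of order $m\ge3$ show that the label $m$ occurs equally often in both graphs. The trivial subgroup shows that $2r-e=2r'-e'$.

If $r=r'$, then $e=e'$. So the labels $2$ and $\infty$ also occur equally often, and the graphs are isomorphic. Otherwise, say, $r=2$ and $r'=3$. Then $W$ is infinite dihedral, $e=0$ and $e'=2$, so $S'$ has labels $2,2,\infty$. But then $(\Z/2\Z)^3$ is a quotient of $W'$ and not of the two-generated group $W$, a contradiction.
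\end{proof}

\section{Earlier work and related results}\label{sec:history}

\subsection{Ranks of Coxeter systems}
Theorem~\ref{thm:saturated} is due to Mihalik, Ratcliffe and Tschantz \cite[Theorem~9.1]{MRT}, whose paper is the closest earlier work. They reach it through matching theorems for irreducible spherical subsets, for visual graph of groups decompositions and for simplices. Those theorems carry more information than the rank. Our contribution is the direct proof by Lemma~\ref{lem:rank} and Proposition~\ref{prop:halved}. That a mismatch of types forces a blow-up was already shown in \cite{MRT}, for maximal irreducible spherical subsets.

Pseudo-transpositions were introduced by Howlett and M\"uhlherr \cite{HM}. Intersections of maximal finite subgroups are an established tool in the subject, notably in the finite continuation of Franzsen, Howlett and M\"uhlherr \cite{FHM}. The cell count behind $c_S(T)$ is the usual one for the Euler characteristic of $W$; see \cite{Davis}. The bound on the rank in Proposition~\ref{prop:finite} is essentially the one in \cite[Section~2]{HMV}.

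\subsection{Finite quotients}
The proof of Theorem~\ref{thm:profinite} in \cite{SRS} builds on the theorem of Bridson, Conder and Reid \cite{BCR} for orientation-preserving triangle groups, for which see also \cite{Conder,CS}. It further uses profinite amalgams, conjugacy separability, $L^2$-Betti numbers, a list of subgroups of index two, and the rigidity theorem of Charney and Davis. None of these is needed above. Hughes, M\"oller and Varghese \cite{HMV} have since shown that groups of rank at most three are profinitely rigid among all Coxeter groups; we do not reprove this extension.

The idea that the character on the homology of a surface records branching data goes back to Chevalley and Weil \cite{CW}; see also \cite{Rojas}. The independence of the characters $\pi_C$ is familiar from Artin's induction theorem.

\subsection{Final remarks}
The reduction in Proposition~\ref{prop:core} is an equivalence. The bounds of Proposition~\ref{prop:finite} can be computed from any diagram of $W$. A solution to the isomorphism problem therefore lets one list a component by testing finitely many graphs, and the ranks then determine its part of the core. In a recent preprint, Fioravanti \cite{Fioravanti} proves the twist conjecture and, using earlier reductions, deduces that the isomorphism problem is decidable. Our proofs are independent of that work.

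\begin{thebibliography}{BMMN02}

\bibitem[AB08]{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[BMMN02]{BMMN}
N.~Brady, J.~P. McCammond, B.~M\"uhlherr and W.~D. Neumann, \emph{Rigidity of Coxeter groups and Artin groups}, Geom. Dedicata 94 (2002), 91--109.

\bibitem[BCR16]{BCR}
M.~R. Bridson, M.~D.~E. Conder and A.~W. Reid, \emph{Determining Fuchsian groups by their finite quotients}, Israel J. Math. 214 (2016), 1--41.

\bibitem[CS24]{CS}
F.~Chan and L.~Styron, \emph{Finite quotients of Fuchsian groups}, arXiv:2410.20329.

\bibitem[CW34]{CW}
C.~Chevalley and A.~Weil, \emph{\"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg 10 (1934), 358--361.

\bibitem[Con21]{Conder}
M.~D.~E. Conder, \emph{Two new proofs of the fact that triangle groups are distinguished by their finite quotients}, New Zealand J. Math. 52 (2021), 827--844.

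\bibitem[Dav08]{Davis}
M.~W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[Fio26]{Fioravanti}
E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem[FHM06]{FHM}
W.~N. Franzsen, R.~B. Howlett and B.~M\"uhlherr, \emph{Reflections in abstract Coxeter groups}, Comment. Math. Helv. 81 (2006), 665--697.

\bibitem[HM04]{HM}
R.~B. Howlett and B.~M\"uhlherr, \emph{Isomorphisms of Coxeter groups which do not preserve reflections}, preprint, 2004.

\bibitem[HMV25]{HMV}
S.~Hughes, P.~M\"oller and O.~Varghese, \emph{Profinite properties of Coxeter groups}, with an appendix by S.~P. Fisher and S.~Hughes, arXiv:2505.08701.

\bibitem[MRT07]{MRT}
M.~L. Mihalik, J.~G. Ratcliffe and S.~T. Tschantz, \emph{Matching theorems for systems of a finitely generated Coxeter group}, Algebr. Geom. Topol. 7 (2007), 919--956.

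\bibitem[Nui06]{Nuida}
K.~Nuida, \emph{On the direct indecomposability of infinite irreducible Coxeter groups and the isomorphism problem of Coxeter groups}, Comm. Algebra 34 (2006), 2559--2595.

\bibitem[Rob96]{Robinson}
D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Grad. Texts in Math. 80, Springer, 1996.

\bibitem[Roj07]{Rojas}
A.~M. Rojas, \emph{Group actions on Jacobian varieties}, Rev. Mat. Iberoam. 23 (2007), 397--420.

\bibitem[SRS24]{SRS}
Y.~Santos Rego and P.~Schwer, \emph{The galaxy of Coxeter groups}, J. Algebra 656 (2024), 406--445; arXiv:2211.17038.

\end{thebibliography}

\end{document}
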